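\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\lis}{lis}

\begin{document}
\title{Counting $t$-Stack-Sortable Permutations Modulo Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be West's stack-sorting map, and let $W_t(n)$ be the number of $t$-stack-sortable permutations in $S_n$. We prove that for all $t\leq n$, all $\pi\in S_n$, and all primes $p$, the $p$-adic valuation of $|s^{-t}(\pi)|$ is at least $t/(p-1)-4\log_2n$. Consequently, the sizes of the fibers of $s^t$ on $S_n$, one of which is $W_t(n)$, have a common divisor of size at least $(ct/\log n)^t$. For $p=2$ we find the exact threshold: for every $t$, the least $n>1$ for which $W_t(n)$ is odd is $2^t+1$. It follows that any algebraic equation for the generating function of $W_t(n)$ has total degree at least $2^t+1$, which is attained for $t=1,2$.

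The same method shows that B\'ona's conjectured log-convexity inequality holds for every $t$ up to a factor $1+O_t(1/n)$, and hence that $W_t(n+1)/W_t(n)$ converges. Finally, we show that the permutations sorted by Smith's left-greedy algorithm on $t$ stacks have growth rate between $t^2$ and $(t+1)^2$. We do not settle B\'ona's conjectures on parity and log-convexity.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{The Stack-Sorting Map}
A \emph{permutation} is a word whose letters, called \emph{entries}, are distinct positive integers. We write $S_n$ for the set of permutations of $\{1,\ldots,n\}$ and $\Av_n(\tau)$ for the set of those that avoid the pattern $\tau$.

West's \emph{stack-sorting map} $s$ \cite{West} reads a permutation from left to right and pushes each entry onto a stack. Before an entry is pushed, all smaller entries on the stack are popped to the output. At the end, the stack is emptied into the output. For example, $s(3142)=1324$.

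\begin{definition}
A permutation $\sigma$ is \emph{$t$-stack-sortable} if $s^t(\sigma)$ is increasing. Let $\mathcal W_t(n)$ be the set of such permutations in $S_n$, and put $W_t(n)=|\mathcal W_t(n)|$, with $W_t(0)=1$. For $\pi\in S_n$, the \emph{fiber} $s^{-t}(\pi)$ is the set of $\sigma\in S_n$ with $s^t(\sigma)=\pi$. Throughout, $t\geq1$.
\end{definition}

Closed formulas are known for two fixed values of $t$.

\begin{theorem}[\cite{Knuth,Zeilberger}]
For $n\geq 1$, we have
\[W_1(n)=\frac1{n+1}\binom{2n}n\qquad\text{and}\qquad W_2(n)=\frac2{(n+1)(2n+1)}\binom{3n}n.\]
\end{theorem}

Defant \cite{Defant} found a polynomial-time recurrence for $W_3(n)$, which Defant, Elvey Price, and Guttmann \cite{DEG} turned into a functional equation and used to compute $1000$ terms. No polynomial-time algorithm is known for any fixed $t\geq4$. Zhang \cite{Zhang} recently gave one, for each fixed $t$, for the $t$-stack-sortable permutations that end in their least entry. At the other extreme, West \cite{West} showed that exactly $(n-2)!$ elements of $S_n$ are not $(n-2)$-stack-sortable, and he also computed $W_{n-3}(n)$. Claesson, Dukes, and Steingr\'imsson \cite{CDS} computed $W_{n-4}(n)$. Each of these three formulas contains a large factorial as a factor.

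For fixed $t$, the sequence $W_t(n)$ is supermultiplicative and at most $(t+1)^{2n}$, so $\mu_t=\lim_{n\to\infty}W_t(n)^{1/n}$ exists and is finite (see \cite{BonaSurvey,Defant}). Two conjectures of B\'ona, both recorded in \cite{Defant}, concern its finer behavior.

\begin{conjecture}\label{Conj:Parity}
The number $W_t(n)$ is frequently odd when $t$ is even and rarely odd when $t$ is odd.
\end{conjecture}

\begin{conjecture}\label{Conj:Convex}
For all $t,n\geq1$, we have $W_t(n)^2\leq W_t(n-1)W_t(n+1)$.
\end{conjecture}

B\'ona's symmetry theorem for descents \cite{BonaSymmetry} implies that $W_t(n)$ is even when $n$ is even. We know of no other divisibility result that covers all $t$. The data in \cite{Defant} suggest that Conjecture~\ref{Conj:Parity} fails for $t=3$ and that Conjecture~\ref{Conj:Convex} holds for $t=3$.

\subsection{Summary of Main Results}
Write $\nu_p$ for the $p$-adic valuation, with $\nu_p(0)=\infty$. Our main result, Theorem~\ref{Thm:Main}, says that the factorial factors just mentioned belong to a general phenomenon: for $t\leq n$, every $\pi\in S_n$, and every prime $p$,
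\[\nu_p\left(|s^{-t}(\pi)|\right)\geq\frac t{p-1}-4\log_2n.\]
Thus, one prime at a time, every fiber size of $s^t$ is divisible by $t!$ up to a factor polynomial in $n$. The bound has content even when $n$ is exponentially large in $t$. In particular, the average number of passes needed to sort an element of $S_n$ is linear in $n$ \cite{West,ZhangDepth}, but logarithmically many passes already make every fiber size divisible by any prescribed integer.

In Section~\ref{Sec:Labels}, we attach a label to each entry of a permutation and prove a ``labeling lemma'' that describes all iterates of $s$ at once. In Section~\ref{Sec:Blocks}, we group permutations into classes whose sizes are explicit products. This product formula is Zhang's hook length formula \cite{Zhang} in different notation, and it is the earlier result closest to ours. The new step is a telescoping argument that carries it from permutations ending in their least entry to arbitrary fibers. Section~\ref{Sec:Divisibility} estimates the valuations of the products and proves the main theorem.

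In Section~\ref{Sec:Odd}, we show that the least $n>1$ for which $W_t(n)$ is odd is exactly $2^t+1$, and we deduce an exponential lower bound on the degree of any algebraic equation for the generating function. In Section~\ref{Sec:Convex}, we prove Conjecture~\ref{Conj:Convex} up to a factor $1+O_t(1/n)$ and deduce that $W_t(n+1)/W_t(n)\to\mu_t$. Section~\ref{Sec:Series} concerns Smith's left-greedy algorithm \cite{Smith}. There we raise the lower bound $(\sqrt t+1)^2$ of \cite{Defant} for its growth rate to $t^2$, which is asymptotically sharp.

These results fall short of the central open problems. We give no polynomial-time algorithm for $t\geq 4$, and Conjectures~\ref{Conj:Parity} and~\ref{Conj:Convex} remain open.

\section{The Labeling Lemma}\label{Sec:Labels}

Let $\sigma_{\geq x}$ and $\sigma_{>x}$ be the subwords of $\sigma$ formed by the entries that are at least $x$ and greater than $x$, respectively. We think of $\sigma$ as built by inserting its entries in decreasing order, so that $x$ is inserted into $\sigma_{>x}$ to give $\sigma_{\geq x}$.

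A permutation $\tau$ of length $m$ has \emph{gaps} $0,1,\ldots,m$, where gap $g$ has $g$ entries to its left. Let $f_\tau(g)$ be the number of pops made before the $g^\text{th}$ push when $s$ is applied to $\tau$, with $f_\tau(0)=0$. The function $f_\tau$ is weakly increasing, and $f_\tau(g)<g$ for $g\geq1$. The following lemma refines the standard fact that $s$ commutes with deleting the smallest entries.

\begin{lemma}\label{Lem:Gaps}
Suppose $\sigma$ is obtained from $\tau$ by inserting entries smaller than every entry of $\tau$. Then $s(\sigma)$ is obtained from $s(\tau)$ by inserting the same entries, and an entry in gap $g$ of $\tau$ goes to gap $f_\tau(g)$ of $s(\tau)$.
\end{lemma}

\begin{proof}
The new entries in gap $g$ are read right after the $g^\text{th}$ entry of $\tau$ is pushed (or at the start, if $g=0$). They pop no entry of $\tau$, and they all leave the stack before another entry of $\tau$ is pushed or popped.
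\end{proof}

Let $F^\tau_0$ be the identity map, and let $F_k^\tau=f_{s^{k-1}(\tau)}\circ F_{k-1}^\tau$. By Lemma~\ref{Lem:Gaps}, $k$ passes send a smaller entry in gap $g$ of $\tau$ to gap $F_k^\tau(g)$ of $s^k(\tau)$. Each $F_k^\tau$ is weakly increasing and fixes $0$, and $F_k^\tau$ is identically $0$ for large $k$.

\begin{definition}
The \emph{label} of the $i^\text{th}$ entry of $\tau$ is the least $k\geq1$ such that $F_k^\tau(i-1)=F_k^\tau(i)$. The labels, read from left to right, form the \emph{label word} of $\tau$.
\end{definition}

Thus, for all $k\geq 0$,
\begin{equation}\label{Eq:Merge}
F_k^\tau(g)=F_k^\tau(i)\quad\text{if and only if all labels between gaps $g$ and $i$ are at most $k$.}
\end{equation}
A letter of a word is a \emph{record} if it is strictly larger than every letter to its left. Let $v^+$ be the result of adding $1$ to each record of the word $v$.

\begin{lemma}[Labeling Lemma]\label{Lem:Label}
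Suppose $\sigma$ is obtained by inserting a new smallest entry into gap $g$ of $\tau$. If $\tau$ has label word $uv$, where $u$ has length $g$, then $\sigma$ has label word $u\,1\,v^+$.
\end{lemma}

\begin{proof}
The new entry is pushed and then popped at once, so
\begin{equation}\label{Eq:OnePass}
f_\sigma(i)=f_\tau(i)\ \ (i\leq g),\qquad f_\sigma(g+1)=f_\tau(g),\qquad f_\sigma(i+1)=f_\tau(i)+1\ \ (i>g).
\end{equation}
Put $g_k=F_k^\tau(g)$. By Lemma~\ref{Lem:Gaps}, $s^k(\sigma)$ is $s^k(\tau)$ with the new entry in gap $g_k$. Hence, \eqref{Eq:OnePass} also holds with $s^k(\sigma),s^k(\tau),g_k$ in place of $\sigma,\tau,g$. It follows by induction that $F_k^\sigma(i)=F_k^\tau(i)$ for $i\leq g$, so the first $g$ labels do not change.

Let $\lambda_1\lambda_2\cdots$ be the label word of $\tau$. For $i\geq g$, let $M_i=\max\{0,\lambda_{g+1},\ldots,\lambda_i\}$. Writing $[P]$ for $1$ if $P$ is true and $0$ otherwise, we claim that
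\begin{equation}\label{Eq:Shift}
F_k^\sigma(i+1)=F_k^\tau(i)+[M_i\geq k]\qquad(i\geq g,\ k\geq0).
\end{equation}
This is clear for $k=0$. Suppose it holds for $k-1$. If $M_i\geq k$, then $F_{k-1}^\tau(i)>g_{k-1}$ by \eqref{Eq:Merge}, and $F_{k-1}^\sigma(i+1)=F_{k-1}^\tau(i)+1$. The third case of \eqref{Eq:OnePass} then gives \eqref{Eq:Shift}. If $M_i<k$, then $F^\tau_{k-1}(i)=g_{k-1}$, so $F_{k-1}^\sigma(i+1)$ is $g_{k-1}$ or $g_{k-1}+1$. The next pass sends both of these gaps to $g_k=F_k^\tau(i)$. This proves the claim.

Taking $i=g$ in \eqref{Eq:Shift} shows that the new entry has label $1$. For $i>g$, we get
\[F_k^\sigma(i+1)-F_k^\sigma(i)=\bigl(F_k^\tau(i)-F_k^\tau(i-1)\bigr)+[M_{i-1}<k\leq M_i].\]
If $\lambda_i\leq M_{i-1}$, this first vanishes at $k=\lambda_i$. Otherwise $M_i=\lambda_i$, and it first vanishes at $k=\lambda_i+1$.
\end{proof}

We will use two consequences without further comment. Labels never decrease as entries are inserted, and the label of an entry does not depend on the entries to its right.

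\begin{example}\label{Ex:Labels}
The permutations $4$, $34$, $342$, $3142$ have label words $1$, $12$, $121$, $1131$.
\end{example}

Call a gap \emph{active} if every label to its left is at most $t$. Let $\Inv(\pi)$ be the set of pairs of entries $(x,y)$ such that $x>y$ and $x$ is to the left of $y$ in $\pi$.

\begin{corollary}\label{Cor:Inv}
Let $\sigma$ be a permutation.
\begin{enumerate}
\item[(a)] For entries $x>y$, we have $(x,y)\in\Inv(s^t(\sigma))$ if and only if there is an entry $z>x$ such that $x,z,y$ appear in this order in $\sigma$ and the label of $z$ in $\sigma_{\geq x}$ exceeds $t$.
\item[(b)] The permutation $\sigma$ is $t$-stack-sortable if and only if each entry $x$ is inserted into an active gap of $\sigma_{>x}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho=\sigma_{\geq x}$, and suppose $x$ is inserted into gap $g$ of $\sigma_{>x}$. By Lemma~\ref{Lem:Gaps} and \eqref{Eq:Shift}, the number of entries before $x$ in $s^t(\rho)$ is $F_t^{\sigma_{>x}}(g)=F_t^\rho(g+1)$.

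If $y$ lies in gap $i$ of $\rho$, then $y$ follows $x$ in $s^t(\sigma)$ if and only if $F_t^\rho(i)>F_t^\rho(g+1)$. By \eqref{Eq:Merge}, this is (a). Next, $s^t(\sigma)$ is increasing if and only if each $x$ comes first in $s^t(\sigma_{\geq x})$. This means that $F_t^{\sigma_{>x}}(g)=0=F_t^{\sigma_{>x}}(0)$, so (b) follows from \eqref{Eq:Merge}.
\end{proof}

Other characterizations of $t$-stack-sortability appear in \cite{Xu,Zhang}.

\section{Blocks and Itineraries}\label{Sec:Blocks}

An entry is a \emph{head} if its label is at least as large as every label to its right. Cutting a permutation after each head divides it into \emph{blocks}. The \emph{level} of a block is the label of its head, and its \emph{size} $|B|$ is its number of entries. Levels weakly decrease from left to right, and the head of a block has a strictly larger label than the other entries of that block.

Every gap but the last \emph{belongs} to the block of the entry that follows it. Exactly $|B|$ gaps belong to $B$, and we say $B$ \emph{receives} an entry inserted into one of them.

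\begin{lemma}\label{Lem:Blocks}
Insert a new smallest entry $x$ into a permutation. If $x$ goes into the last gap, it forms a new block of level $1$. If a block $C$ of level $k$ receives $x$, then $x$, $C$, and all blocks of level $k$ to the left of $C$ merge into one block of level $k+1$. In both cases, the other blocks and their levels are unchanged.
\end{lemma}

\begin{proof}
The first case is immediate from Lemma~\ref{Lem:Label}. In the second case, the last record to the right of $x$ is the head of $C$, so only labels in $C$ increase. The head now has label $k+1$, while $x$ and the other entries of $C$ have labels at most $k$. Hence, no new head appears, and the heads that disappear are those of label $k$ to the left of $C$.
\end{proof}

In the second case, we call $C$ the \emph{parent} of the new block, and we say that the other blocks in the merger are \emph{absorbed}.

\begin{definition}
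The \emph{itinerary} of a permutation $\rho$ lists one symbol for each entry $x$, in decreasing order of $x$. The symbol is $*$ if $x$ is inserted into the last gap of $\rho_{>x}$, and it is $i$ if the $i^\text{th}$ block of $\rho_{>x}$ receives $x$. Let $h(x)$ be $1$ in the first case and the size of that block in the second. The \emph{weight} of the itinerary is $\prod_xh(x)$.
\end{definition}

By Lemma~\ref{Lem:Blocks}, the itinerary determines the sequence of levels and sizes of the blocks of each $\rho_{\geq x}$. It therefore determines each $h(x)$, and there are $h(x)$ ways to insert $x$ in accordance with it. This gives the following form of \cite[Section~4]{Zhang}.

\begin{lemma}\label{Lem:Hook}
The number of orderings of the entries of $\rho$ that have the same itinerary as $\rho$ equals the weight of that itinerary.
\end{lemma}

For instance, $3142$ has itinerary $(*,1,*,1)$, of weight $2$, and shares it with $1342$.

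For a block $B$ of some $\rho_{\geq y}$, let
\[w(B)=\prod_{x\in B}h(x)\qquad\text{and}\qquad\omega(B)=|B|\,w(B).\]
Every block is created by the insertion of its smallest entry. A block of level $1$ has size $1$. If a block $B$ of level $k\geq2$ has parent $B^-$, then
\begin{equation}\label{Eq:Parent}
|B|=|B^-|+1+\sum_A|A|\qquad\text{and}\qquad w(B)=\omega(B^-)\prod_Aw(A),
\end{equation}
where $A$ runs over the blocks absorbed when $B$ is created. These blocks and $B^-$ all have level $k-1$. Note also that if $B$ receives an entry, then $\omega(B)$ divides the weight of the itinerary.

The itinerary of $\sigma$ forgets the labels inside the blocks, so it does not determine $s^t(\sigma)$. We get around this by accounting for one position at a time.

\begin{lemma}[Telescoping Lemma]\label{Lem:Telescope}
For every $\pi\in S_n$, the number $|s^{-t}(\pi)|$ is an integer linear combination of $n!$ and numbers $\omega(B)$, where each $B$ is a block of level $t$ and size at most $n-2$ in some permutation.
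\end{lemma}

\begin{proof}
For $\sigma=\sigma_1\cdots\sigma_n\in S_n$ and $1\leq j\leq n$, let $I_j(\sigma)$ be the set of pairs $(x,y)$ that satisfy the condition in Corollary~\ref{Cor:Inv}(a) with some $z\in\{\sigma_j,\ldots,\sigma_n\}$. Then $I_1(\sigma)=\Inv(s^t(\sigma))$ and $I_n(\sigma)=\emptyset$. Put
\[\varepsilon_j(\sigma)=[I_j(\sigma)=\Inv(\pi)]-[I_{j+1}(\sigma)=\Inv(\pi)].\]
A permutation in $S_n$ is determined by its inversions, so
\begin{equation}\label{Eq:Telescope}
|s^{-t}(\pi)|=n!\,[\Inv(\pi)=\emptyset]+\sum_{j=1}^{n-1}\sum_{\sigma\in S_n}\varepsilon_j(\sigma).
\end{equation}

Fix $j$. Call $\rho=\sigma_1\cdots\sigma_j$ the \emph{prefix} of $\sigma$, and call $\sigma_{j+1}\cdots\sigma_n$ the \emph{suffix}. Say that two elements of $S_n$ are \emph{$j$-equivalent} if they have the same suffix and their prefixes have the same itinerary. By Lemma~\ref{Lem:Hook}, the size of a class is the weight of that itinerary.

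We claim that the class of $\sigma$ determines $\sigma_j$ and the labels of $\sigma_j,\ldots,\sigma_n$ in every $\sigma_{\geq x}$ in which they occur. The entry $\sigma_j$ is the smallest entry of $\rho$ with symbol $*$. Once inserted, it is the head of the last block of each $\rho_{\geq x}$, so its label is the level of that block.

For the suffix, we follow the insertions in order. By Lemma~\ref{Lem:Label}, an insertion into the suffix changes the labels of the suffix in a way that does not depend on the prefix. When an entry $x$ of the prefix is inserted, let $M$ be the largest label to its right in $\rho_{>x}$, or $0$ if there is none. The labels of the suffix that increase are the records of the suffix's label word that exceed $M$. Now $M$ is the level of the block of $\rho_{>x}$ that receives $x$, or $0$ if $x$ has symbol $*$, so it is determined by the itinerary. This proves the claim.

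For $z\in\{\sigma_j,\ldots,\sigma_n\}$, the class also determines which entries lie to the left of $z$. Hence, $I_j$, $I_{j+1}$, and $\varepsilon_j$ are constant on each class. If $\varepsilon_j(\sigma)\neq0$, then $I_j(\sigma)\neq I_{j+1}(\sigma)$, so the label of $\sigma_j$ in $\rho$ exceeds $t$. During the construction of $\rho$, some block $B$ of level $t$ must then have received an entry. We have $|B|\leq j-1\leq n-2$, and $\omega(B)$ divides the size of the class. The lemma now follows from \eqref{Eq:Telescope}.
\end{proof}

\section{Divisibility}\label{Sec:Divisibility}

If a block grows without absorbing anything, its successive sizes are consecutive integers and soon reach a multiple of $p$. To avoid this, it must absorb another block of the same level. The next lemma shows that doing so repeatedly forces exponential growth.

\begin{lemma}\label{Lem:Doubling}
If $p$ is a prime and $B$ is a block of level $k$, then
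\[k\leq(p-1)\log_2(|B|+1)+p\,\nu_p(\omega(B)).\]
\end{lemma}

\begin{proof}
We induct on $k$. The statement is clear for $k\leq p-1$ because $|B|\geq1$, so assume $k\geq p$. Let $B_k=B$, and let $B_i$ be the parent of $B_{i+1}$ for $1\leq i<k$. By \eqref{Eq:Parent}, $\omega(B_{i+1})$ is divisible by $|B_{i+1}|\,\omega(B_i)$.

Suppose first that $p$ divides one of the $p$ numbers $|B_{k-p+1}|,\ldots,|B_k|$. If $k=p$, we are done because $\nu_p(\omega(B))\geq1$. If $k>p$, then $\nu_p(\omega(B))\geq\nu_p(\omega(B_{k-p}))+1$, and we apply the induction hypothesis to $B_{k-p}$.

Otherwise, these $p$ numbers cannot be consecutive modulo $p$, so $|B_{i+1}|\not\equiv|B_i|+1\pmod p$ for some $i$ with $k-p+1\leq i<k$. By \eqref{Eq:Parent}, the creation of $B_{i+1}$ absorbs a block $A$ of level $i$ with $p\nmid|A|$. Then
\[\nu_p(\omega(A))=\nu_p(w(A))\leq\nu_p(\omega(B))\qquad\text{and}\qquad\nu_p(\omega(B_i))\leq\nu_p(\omega(B)).\]
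Moreover, $(|A|+1)+(|B_i|+1)\leq|B|+1$. Applying the induction hypothesis to the smaller of $A$ and $B_i$ gives
\[i\leq(p-1)\bigl(\log_2(|B|+1)-1\bigr)+p\,\nu_p(\omega(B)).\]
Since $k\leq i+p-1$, the proof is complete.
\end{proof}

To improve the coefficient of $k$ in the resulting bound on $\nu_p(\omega(B))$ from $1/p$ to $1/(p-1)$, we use the estimate
\begin{equation}\label{Eq:Legendre}
\nu_p(m!)\geq\frac m{p-1}-\log_2(m+1).
\end{equation}
Indeed, if $m$ has $d$ nonzero digits in base $p$, then $m\geq2^d-1$, and Legendre's formula gives $\nu_p(m!)\geq m/(p-1)-d$.

\begin{lemma}\label{Lem:Runs}
If $B$ is a block of level $t$ and $\ell=\log_2(|B|+1)$, then $\nu_p(\omega(B))\geq t/(p-1)-4\ell$ for every prime $p$.
\end{lemma}

\begin{proof}
Let $L=\lceil(2p-1)\ell\rceil+1$. Since $\ell\geq1$, we have $(L-1)/(p-1)\leq4\ell$. There is nothing to prove if $t<L$, so assume $t\geq L$.

Let $A$ be any block of level at least $L$ with $|A|\leq|B|$. Applying Lemma~\ref{Lem:Doubling} to its parent gives
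\begin{equation}\label{Eq:Bonus}
\nu_p(w(A))\geq\nu_p(\omega(A^-))\geq\frac{L-1-(p-1)\ell}p\geq\ell.
\end{equation}
Define $B_1,\ldots,B_t=B$ as in the previous proof. By \eqref{Eq:Parent},
\[\omega(B)=w(B_L)\prod_Aw(A)\prod_{i=L}^t|B_i|,\]
where $A$ runs over the blocks absorbed in creating $B_{L+1},\ldots,B_t$.

Cut the increasing sequence $|B_L|,\ldots,|B_t|$ into maximal runs of consecutive integers, and let $R$ be the number of runs. A block is absorbed between any two successive runs. Hence, by \eqref{Eq:Bonus}, the factor $w(B_L)\prod_Aw(A)$ has valuation at least $R\ell$. A run of length $m$ has product divisible by $m!$, and $m\leq|B|$, so by \eqref{Eq:Legendre} it contributes at least $m/(p-1)-\ell$. Adding up gives $\nu_p(\omega(B))\geq(t-L+1)/(p-1)\geq t/(p-1)-4\ell$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Thm:Main}
Let $n\geq3$, $1\leq t\leq n$, and $\pi\in S_n$. For every prime $p$,
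\[\nu_p\left(|s^{-t}(\pi)|\right)\geq\frac t{p-1}-4\log_2n.\]
Furthermore, $p$ divides $|s^{-t}(\pi)|$ whenever $t>(p-1)\log_2(n-1)$. In particular, both statements hold with $W_t(n)$ in place of $|s^{-t}(\pi)|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Telescope}, it suffices to prove both statements for $n!$ and for $\omega(B)$, where $B$ has level $t$ and $|B|+1\leq n-1$. For $\omega(B)$, they follow from Lemmas~\ref{Lem:Runs} and~\ref{Lem:Doubling}, respectively. For $n!$, the first follows from \eqref{Eq:Legendre}, and the second holds because its hypothesis forces $n\geq t\geq p$.
\end{proof}

\begin{remark}
The coefficient $1/(p-1)$ is best possible. The image of $s^{n-2}$ on $S_n$ consists of the identity and $2134\cdots n$, so by West's result the latter has a fiber of size exactly $(n-2)!$. Theorem~\ref{Thm:Odd} below shows that for $p=2$ the logarithmic term is also necessary, and that the threshold in the second statement is exact.
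\end{remark}

\begin{corollary}
There is an absolute constant $c>0$ such that for $n\geq3$ and $1\leq t\leq n$, the greatest common divisor of the numbers $|s^{-t}(\pi)|$, $\pi\in S_n$, is at least $(ct/\log n)^t$.
\end{corollary}

\begin{proof}
Let $P=t/\log n$. Taking $c\leq1/2$, we may assume $P\geq2$. By Theorem~\ref{Thm:Main} and the estimates of Mertens and Chebyshev, the logarithm of the greatest common divisor is at least
\[t\sum_{p\leq P}\frac{\log p}{p-1}-4\log_2n\sum_{p\leq P}\log p\geq t\log P-O(t).\qedhere\]
\end{proof}

\section{The First Odd Value}\label{Sec:Odd}

We first compute the parity of a number of lattice paths, using the usual pairing of consecutive steps for linear extensions (see \cite{Stanley}). Let $e_1,e_2,\ldots$ be the standard basis vectors. Put $E_0=e_1$ and $E_k=e_{k+1}-2e_k$ for $k\geq1$, and define
\[\Psi(q)=\sum_{k\geq1}(2^k-1)q_k.\]
Let $c_t$ be the number of paths from $0$ to $e_t$ that use the steps $E_0,E_1,\ldots$ and keep all coordinates nonnegative. Each step raises $\Psi$ by $1$, so each such path has $2^t-1$ steps.

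\begin{lemma}\label{Lem:Paths}
The number $c_t$ is odd for every $t\geq1$.
\end{lemma}

\begin{proof}
We have $c_1=1$, so let $t\geq2$. Group the steps of a path into consecutive pairs, leaving the last step unpaired.

Suppose some pair consists of two different steps, and let $E_a,E_b$ be the first such pair. It starts at a point $q$ whose coordinates are all even. If $b\geq1$, then $q_b\geq1$ because $E_a$ raises this coordinate by at most $1$, and hence $q_b\geq2$. Thus, $E_b$ may be taken first. It does not lower the coordinate with index $a$, so $E_a$ may follow. Exchanging the two steps is therefore an involution without fixed points on these paths.

In each remaining path, every pair consists of two equal steps. The last step must be $E_{t-1}$, taken from $2e_{t-1}$. Deleting it and replacing each pair by a single step is a bijection onto the paths counted by $c_{t-1}$. Hence, $c_t\equiv c_{t-1}\pmod2$.
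\end{proof}

\begin{theorem}\label{Thm:Odd}
For $2\leq n\leq2^t$, every fiber of $s^t$ on $S_n$ has even size. On the other hand, $W_t(2^t+1)$ is odd.
\end{theorem}

\begin{proof}
If $n=2$ or $t\geq n$, every fiber has size $0$ or $n!$. The other cases of the first statement follow from Theorem~\ref{Thm:Main} with $p=2$.

Now let $n=2^t+1$, and reduce \eqref{Eq:Telescope} modulo $2$ with $\pi=12\cdots n$. Consider a $j$-equivalence class that contributes an odd amount. Its itinerary has odd weight, and some block $B$ of level $t$ receives an entry. Then $\omega(B)$ is odd, so $|B|\geq2^t-1$ by Lemma~\ref{Lem:Doubling}. This forces $j=n-1$. It also forces $B$ to consist of the whole prefix except for its smallest entry $x$, which $B$ receives.

For any class of this form, $\sigma_{n-1}$ is the head of $B$, and its label first exceeds $t$ when $x$ is inserted. Hence, $I_{n-1}(\sigma)\neq\emptyset$ if and only if $\sigma_n<x$, that is, if and only if $\sigma_n=1$. Since $I_n(\sigma)=\emptyset$ and $|B|$ is odd, we conclude that $W_t(n)$ has the same parity as the number of itineraries of length $2^t-1$ that have odd weight and end with a single block of level $t$.

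At each stage of an itinerary of odd weight, let $q_k$ be the number of blocks of level $k$ and odd size. The symbol $*$ adds $e_1$ to $q$. Any other symbol selects the $r^\text{th}$ block of odd size at some level $k$, where $1\leq r\leq q_k$. By Lemma~\ref{Lem:Blocks}, this lowers $q_k$ by $r$ and creates a block of level $k+1$ whose size has the parity of $r+1$. The resulting change in $\Psi(q)$ is
\[[r\text{ is even}]\,(2^{k+1}-1)-r(2^k-1),\]
which is $1$ if $r=2$ and negative otherwise.

The itineraries we are counting reach $\Psi=2^t-1$ in $2^t-1$ steps, so they use only $*$ and moves with $r=2$. These are the steps $E_0,E_1,\ldots$. Conversely, these moves create only blocks of odd size, so each path from $0$ to $e_t$ gives exactly one itinerary of the required kind. Thus, $W_t(n)\equiv c_t\pmod2$, and we apply Lemma~\ref{Lem:Paths}.
\end{proof}

The first three cases are $W_1(3)=5$, $W_2(5)=91$, and $W_3(9)=137901$.

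\begin{corollary}
If a nonzero polynomial $P\in\mathbb Q[z,v]$ satisfies $P\bigl(z,\sum_{n\geq0}W_t(n)z^n\bigr)=0$, then $P$ has total degree at least $2^t+1$.
\end{corollary}

\begin{proof}
Scale $P$ to have relatively prime integer coefficients, and reduce modulo $2$. By Theorem~\ref{Thm:Odd}, the series becomes $1+z+Y$, where $Y\in\mathbb F_2[[z]]$ has order exactly $2^t+1$. Write $P(z,1+z+y)=\sum_ia_i(z)y^i$ over $\mathbb F_2$. This polynomial is nonzero, and its total degree is at most that of $P$. Let $i$ be least with $a_i\neq0$. Setting $y=Y$ and dividing by $Y^i$ shows that $z^{2^t+1}$ divides $a_i(z)$.
\end{proof}

The bound is attained by the Catalan equation $zv^2-v+1=0$ for $t=1$, and by the equation of total degree $5$ in \cite[Section~4]{Defant} for $t=2$.

\section{Approximate Log-Convexity}\label{Sec:Convex}

We now count the ways of adding and removing an entry that does not constrain the later insertions. The strategy goes back to Kesten's ratio limit theorem for self-avoiding walks \cite{Kesten}. Here the counts are exact, so no pattern theorem is needed.

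\begin{definition}
An entry $x$ of $\sigma\in\mathcal W_t(n)$ is \emph{idle} if no smaller entry lies to its right and $x$ is inserted into the last active gap of $\sigma_{>x}$.
\end{definition}

\begin{lemma}\label{Lem:Idle}
Fix $x\in\{1,\ldots,n\}$. Deleting $x$ and lowering the larger entries by $1$ is a bijection from $\{\sigma\in\mathcal W_t(n):x\text{ is idle}\}$ to $\mathcal W_t(n-1)$. Under this map, all other idle entries remain idle.
\end{lemma}

\begin{proof}
Let $\sigma'$ be a $t$-stack-sortable ordering of $\{1,\ldots,n\}\setminus\{x\}$, and let $C$ be the part of $\sigma'_{>x}$ to the right of its last active gap. Either $C$ is empty or its first label exceeds $t$. By Corollary~\ref{Cor:Inv}(b), every entry smaller than $x$ is inserted to the left of $C$. So there is exactly one way to add $x$ to $\sigma'$ that satisfies the two conditions in the definition: place it immediately before $C$, or at the end if $C$ is empty.

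Now let $\sigma\in S_n$ be any permutation in which $x$ satisfies these two conditions, and let $\sigma'$ be $\sigma$ with $x$ deleted. For $y<x$, we can write $\sigma_{>y}=A\,x\,C$ and $\sigma'_{>y}=AC$, with $C$ as above. The entries of $A$ have the same labels in both words, and no gap after the first entry of $C$ is active. Hence, the active gaps of $AC$ correspond to the active gaps of $A\,x\,C$ to the left of $x$.

It follows that $y$ is inserted into an active gap for $\sigma$ if and only if it is for $\sigma'$. If that gap is the last active one for $\sigma$, then it is also the last active one for $\sigma'$. Entries larger than $x$ are inserted in the same way for both. Corollary~\ref{Cor:Inv}(b) now gives both assertions.
\end{proof}

\begin{theorem}\label{Thm:Convex}
For all $t,n\geq1$,
\[(n+1)\,W_t(n)^2\leq\bigl(n\,W_t(n-1)+W_t(n)\bigr)\,W_t(n+1).\]
Consequently, for each fixed $t$,
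\[\lim_{n\to\infty}\frac{W_t(n+1)}{W_t(n)}=\mu_t\qquad\text{and}\qquad W_t(n)^2\leq\bigl(1+O_t(1/n)\bigr)W_t(n-1)W_t(n+1).\]
\end{theorem}

\begin{proof}
Let $Y(\sigma)$ be the number of idle entries of $\sigma$. Lemma~\ref{Lem:Idle} gives
\[\sum_{\sigma\in\mathcal W_t(n+1)}Y(\sigma)=(n+1)W_t(n)\]
and
\[\sum_{\sigma\in\mathcal W_t(n+1)}Y(\sigma)(Y(\sigma)-1)\leq(n+1)\sum_{\tau\in\mathcal W_t(n)}Y(\tau)=(n+1)\,n\,W_t(n-1).\]
The first assertion now follows from the Cauchy--Schwarz inequality.

Put $u_n=W_t(n-1)/W_t(n)$. We have shown that $(n+1)u_{n+1}\leq nu_n+1$. Therefore, for any $\delta>0$,
\[u_n\leq u_m+\delta\qquad\text{whenever }m\leq n\leq(1+\delta)m.\]
Since $\log W_t(n)=n\log\mu_t+o(n)$, the geometric mean of the numbers $u_i$ over $m<i\leq(1+\delta)m$ tends to $1/\mu_t$ as $m\to\infty$. Hence, $\liminf u_m\geq1/\mu_t-\delta$. The geometric mean over $n/(1+\delta)<i\leq n$ also tends to $1/\mu_t$, so $\limsup u_n\leq1/\mu_t+\delta$. This proves that $u_n\to1/\mu_t$.

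Finally, the first assertion says that $W_t(n)^2\leq\frac{n+1/u_n}{n+1}W_t(n-1)W_t(n+1)$, and $1/u_n$ is bounded.
\end{proof}

\begin{remark}
The ratio limit is stated in \cite[Section~6]{Defant} as a consequence of Fekete's lemma, but that lemma gives only the limit of $W_t(n)^{1/n}$. Theorem~\ref{Thm:Convex} supplies a proof.
\end{remark}

\section{Ordered Stacks in Series}\label{Sec:Series}

Consider $t$ stacks in series, numbered $1,\ldots,t$ starting from the output, each of which must increase from top to bottom. A move reads the next input entry onto stack $t$, shifts the top of stack $j+1$ to stack $j$, or outputs the top of stack $1$ if it is the least entry not yet output. Let $\mathcal O_t(n)$ be the set of permutations in $S_n$ that some sequence of moves sorts. Atkinson, Murphy, and Ru\v skuc \cite{AMR} enumerated $\mathcal O_2(n)$.

The \emph{left-greedy algorithm} always makes the legal move closest to the output. Let $\widehat{\mathcal W}_t(n)$ be the set of permutations in $S_n$ that it sorts. Smith \cite{Smith} proved that its growth rate is at least $t+1$, and Defant \cite{Defant} improved this to $(\sqrt t+1)^2$. A comparison with patience sorting (see \cite{AD}) gives the correct order. The upper bound below is the standard argument behind the estimate $W_t(n)\leq(t+1)^{2n}$ \cite{BonaSurvey}.

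\begin{theorem}\label{Thm:Series}
We have
\[\Av_n(12\cdots(t+1))\subseteq\widehat{\mathcal W}_t(n)\subseteq\mathcal O_t(n)\subseteq\Av_n(23\cdots(t+2)1).\]
Consequently, $\displaystyle t^2\leq\liminf_{n\to\infty}|\widehat{\mathcal W}_t(n)|^{1/n}\leq\limsup_{n\to\infty}|\mathcal O_t(n)|^{1/n}\leq(t+1)^2$.
\end{theorem}

\begin{proof}
Run the left-greedy algorithm. Let $a_j$ be the least entry in stacks $j,\ldots,t$, and let $\ell_j$ be the least final entry of an increasing subsequence of length $j$ among the entries read so far. An empty minimum is $\infty$, and $a_0=\ell_0=0$. Call a moment \emph{stable} if no move other than reading is legal. At such a moment, the tops of the stacks are $a_1\leq\cdots\leq a_t$.

We claim that $a_j\geq\ell_j$ for all $j$ at every stable moment. This holds at the start. Suppose it holds when the algorithm reads an entry $y$, and choose $j$ with $a_{j-1}<y<a_j$. The algorithm moves $y$ straight to stack $j$. At that point, $a_j$ has become $y$ and the other $a_i$ are unchanged. Since $\ell_{j-1}\leq a_{j-1}<y$, the new value of $\ell_j$ is at most $y$, and no $\ell_i$ has increased. The remaining moves before the next stable moment cannot decrease any $a_i$. This proves the claim.

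The algorithm cannot get stuck after the input is exhausted, because the least remaining entry can always move. So it fails only if the next entry $y$ at a stable moment satisfies $y>a_t\geq\ell_t$. In that case, the input has an increasing subsequence of length $t+1$. This proves the first inclusion, and the second is clear.

For the third, suppose $x_1<\cdots<x_{t+1}$ appear in this order and are followed by a smaller entry. All of them are in the stacks when that entry is read. No $x_{i+1}$ can enter a stack containing $x_i$, and hence it cannot pass $x_i$. So they occupy $t+1$ different stacks, which is impossible.

Finally, Regev \cite{Regev} proved that $|\Av_n(12\cdots(k+1))|^{1/n}\to k^2$. The theorem of Backelin, West, and Xin \cite{BWX}, followed by complementation, gives $|\Av_n(12\cdots(t+2))|=|\Av_n(23\cdots(t+2)1)|$.
\end{proof}

\begin{corollary}
Let $\sigma$ be uniformly random in $S_n$, and let $T_n$ be the least number of ordered stacks in series that can sort $\sigma$. Then $(T_n-2\sqrt n)/n^{1/6}$ converges in distribution to the Tracy--Widom law $F_2$. The same holds if the left-greedy algorithm must be used.
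\end{corollary}

\begin{proof}
Write $\lis$ for the length of a longest increasing subsequence. Let $m=\lceil n^{3/5}\rceil$, and let $\sigma'$ consist of the entries larger than $m$ in the first $n-m$ positions of $\sigma$. With probability at least $1-e^{-m^2/n}$, one of the last $m$ entries is at most $m$. In that case, Theorem~\ref{Thm:Series} places both numbers of stacks between $\lis(\sigma')$ and $\lis(\sigma)$.

Given its length, which is at least $n-2m$, the relative order of $\sigma'$ is uniform. Baik, Deift, and Johansson \cite{BDJ} proved that $(\lis(\sigma)-2\sqrt n)/n^{1/6}$ converges to $F_2$. Since $\sqrt n-\sqrt{n-2m}=o(n^{1/6})$, the lower bound has the same limit.
\end{proof}

\section{Open Problems}

Theorem~\ref{Thm:Odd} shows that the first odd value of $W_t(n)$ after $n=1$ is given by the same formula for even and odd $t$. Conjecture~\ref{Conj:Parity} concerns much larger $n$, where the terms of \eqref{Eq:Telescope} with $j<n-1$ no longer vanish modulo $2$. We cannot answer even the following question.

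\begin{problem}
Is $W_t(n)$ odd for infinitely many $n$ when $t\geq3$?
\end{problem}

For odd primes, Theorem~\ref{Thm:Main} gives an exponentially long run of multiples of $p$, but the factor $2$ lost at each step of Lemma~\ref{Lem:Doubling} need not be the truth.

\begin{problem}
For an odd prime $p$, determine the growth in $t$ of the least $n\geq p$ such that $p\nmid W_t(n)$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem. \emph{Bull. Amer. Math. Soc.}, {\bf 36} (1999), 413--432.

\bibitem{AMR} M. D. Atkinson, M. M. Murphy, and N. Ru\v skuc, Sorting with two ordered stacks in series. \emph{Theoret. Comput. Sci.}, {\bf 289} (2002), 205--223.

\bibitem{BWX} J. Backelin, J. West, and G. Xin, Wilf-equivalence for singleton classes. \emph{Adv. Appl. Math.}, {\bf 38} (2007), 133--148.

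\bibitem{BDJ} J. Baik, P. Deift, and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.}, {\bf 12} (1999), 1119--1178.

\bibitem{BonaSurvey} M. B\'ona, A survey of stack-sorting disciplines. \emph{Electron. J. Combin.}, {\bf 9}(2) (2003), A1.

\bibitem{BonaSymmetry} M. B\'ona, Symmetry and unimodality in $t$-stack sortable permutations. \emph{J. Combin. Theory Ser. A}, {\bf 98} (2002), 201--209.

\bibitem{CDS} A. Claesson, M. Dukes, and E. Steingr\'imsson, Permutations sortable by $n-4$ passes through a stack. \emph{Ann. Comb.}, {\bf 14} (2010), 45--51.

\bibitem{Defant} C. Defant, Counting 3-stack-sortable permutations. \emph{J. Combin. Theory Ser. A}, {\bf 172} (2020), 105209.

\bibitem{DEG} C. Defant, A. Elvey Price, and A. J. Guttmann, Asymptotics of 3-stack-sortable permutations. arXiv:2009.10439.

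\bibitem{Kesten} H. Kesten, On the number of self-avoiding walks. \emph{J. Math. Phys.}, {\bf 4} (1963), 960--969.

\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming, Volume 1}. Addison-Wesley, 1968.

\bibitem{Regev} A. Regev, Asymptotic values for degrees associated with strips of Young diagrams. \emph{Adv. Math.}, {\bf 41} (1981), 115--136.

\bibitem{Smith} R. Smith, Comparing algorithms for sorting with $t$ stacks in series. \emph{Ann. Comb.}, {\bf 8} (2004), 113--121.

\bibitem{Stanley} R. P. Stanley, Some remarks on sign-balanced and maj-balanced posets. \emph{Adv. Appl. Math.}, {\bf 34} (2005), 880--902.

\bibitem{West} J. West, \emph{Permutations with forbidden subsequences and stack-sortable permutations}. Ph.D. thesis, MIT, 1990.

\bibitem{Xu} D. Xu, Generalizations of two-stack-sortable permutations. arXiv:math/0209313.

\bibitem{Zeilberger} D. Zeilberger, A proof of Julian West's conjecture that the number of two-stack-sortable permutations of length $n$ is $2(3n)!/((n+1)!(2n+1)!)$. \emph{Discrete Math.}, {\bf 102} (1992), 85--93.

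\bibitem{ZhangDepth} J. Zhang, Asymptotics of the average stack-sorting depth. arXiv:2606.24110.

\bibitem{Zhang} J. Zhang, Polynomial time enumeration of $t$-stack-sortable permutations ending in their least entry. arXiv:2604.10779.

\end{thebibliography}

\end{document}
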